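# Generic invariance of the Fano type property without constant volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a Zariski dense set of fibres of a projective family are of Fano type. We prove, in every dimension and with no hypothesis on volumes, that the geometric generic fibre is of Fano type if these fibres have regularity at most one, or if the generic fibre is potentially klt. The second case includes nef anticanonical divisors. We also replace Kim's constant-volume hypothesis by an inequality at a single fibre. The main tool is a semicontinuity theorem for asymptotic vanishing orders along log canonical places.

## 1. Introduction

We work over $\mathbb C$. Let $X\to S$ be a projective surjective morphism of normal varieties, of relative dimension $n$. Let $\Delta\ge0$ be a $\mathbb Q$-divisor, put $L=-(K_X+\Delta)$, and let $\bar\eta$ be the geometric generic point of $S$. Consider the hypothesis

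$$(X_s,\Delta_s)\text{ is of Fano type for all $s$ in a Zariski dense set }\Sigma\subset S(\mathbb C).\tag{$*$}$$

Choi–Li–Zhou asked, and Kim conjectured, that $(*)$ forces the geometric generic fibre to be of Fano type when $\Delta=0$ ([CLZ, Question 1.1], [Kim, Conjecture 1.1]).

**Previous results.** The implication is known in the following cases.

- $\Delta=0$, and the fibres over $\Sigma$ are weak Fano, or have klt complements of bounded index, or $\Sigma$ contains all very general points [CLZ, Theorem 1.2].
- $\operatorname{vol}(L_s)$ is constant on $\Sigma$ [Kim, Theorem 1.2].
- $\Delta=0$ and $n=2$ [Kim, Theorem 1.3].

The analogous statement for Mori dream spaces is false [LN].

**New results.** A *complement* of a projective pair $(X,\Delta)$ is a $\mathbb Q$-divisor $B\ge\Delta$ such that $(X,B)$ is lc and $K_X+B\sim_{\mathbb Q}0$. Its *regularity* is the dimension of the dual complex of a dlt model, and is $-1$ in the klt case. This is a crepant birational invariant [dFKX]. Regularity at most one means that no three components of the reduced boundary of a dlt model meet. The regularity of $(X,\Delta)$ is the maximum over all complements, and its *coregularity* is $\dim X-1$ minus this number.

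**Theorem A.** *Assume $(*)$. Suppose that $(X_s,\Delta_s)$ has regularity at most one for all $s\in\Sigma$ or, more generally, that $(X_{\bar\eta},\Delta_{\bar\eta})$ has a complement of regularity at most one. Then $(X_{\bar\eta},\Delta_{\bar\eta})$ is of Fano type.*

The hypothesis is automatic for surfaces. For threefolds, Theorem A proves the conjecture except in coregularity zero. It also strengthens the descending chain condition for surfaces in [Kim, Corollary 1.4].

**Corollary.** *A bounded set of Fano type varieties of regularity at most one has only finitely many anticanonical volumes.*

Write $a(E,X,\Delta)$ for the log discrepancy and $\sigma_E$ for Nakayama's asymptotic order. Following [CP], a projective pair is *potentially klt* if $L$ is pseudo-effective and
$$\inf_E\big(a(E,X,\Delta)-\sigma_E(L)\big)>0.$$

**Theorem B.** *Assume $(*)$ and that $L$ is $\mathbb Q$-Cartier. If $(X_{\bar\eta},\Delta_{\bar\eta})$ is potentially klt, then it is of Fano type. In particular, if $L_{\bar\eta}$ is nef, then it is big and semiample.*

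We assume neither that $L_{\bar\eta}$ is big nor that $L_s$ is nef for any $s\in\Sigma$.

**Theorem C.** *Let $S$ be smooth and let $X\to S$ be flat with normal connected fibres. Assume that $L$ is $\mathbb Q$-Cartier and that $\operatorname{Supp}\Delta$ contains no fibre. Suppose that one fibre $(X_0,\Delta_0)$ is of Fano type. Let $(X',\Delta')$ be an $L_0$-minimal model, and set*
$$\alpha=\min\Big\{1,\ \inf_{0\le G\sim_{\mathbb Q}-(K_{X'}+\Delta')}\operatorname{lct}(X',\Delta';G)\Big\}>0.$$
*If $\operatorname{vol}(L_{\bar\eta})>(1-\alpha^n)\operatorname{vol}(L_0)$, then $(X_{\bar\eta},\Delta_{\bar\eta})$ is of Fano type.*

A volume that is constant on a dense set equals the generic volume [Jia]. So Theorem C contains Kim's constant-volume criterion.

We do not prove the full conjecture. Our results show that the generic fibre of a counterexample is not potentially klt, and that all its complements have regularity at least two.

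**Sources of the ideas.** The use of bounded complements here is due to [CLZ], and following lc places in a family comes from [BLX]. Comparing fibres by a relative minimal model program (MMP) goes back to [dFH] and [HMX]. Lemma 3.1 adapts the discrepancy comparison in Shokurov's special termination. Kim also compares asymptotic orders on different fibres. Our Theorem 4.1 gives the opposite inequality and has no volume hypothesis.

## 2. Preliminaries

*Shrinking* $S$ means replacing it by a smooth affine variety étale over it. This preserves $(*)$. After shrinking, any finite collection of objects on $X_{\bar\eta}$ is defined over $S$, compatibly with restriction to fibres.

We use the standard MMP [KM], [BCHM]. In particular, $\mathbb Q$-factorial Fano type varieties are Mori dream spaces. The Fano type property passes to small $\mathbb Q$-factorializations, to birational contractions, and to the bases and general fibres of contractions. A Fano type pair is klt wherever its log canonical divisor is $\mathbb Q$-Cartier.

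For $Y\to Z$ projective and $A$ relatively ample, put
$$\sigma_E(Q/Z)=\lim_{t\to0^+}\inf\{\operatorname{ord}_EG: 0\le G\sim_{\mathbb R,Z}Q+tA\}.$$
We omit $Z$ when it is a point. We use two standard facts.

**(F1)** Let $Y\dashrightarrow Y'$ be a $Q$-MMP over $Z$ with $Q'$ nef over $Z$, and let $p,q$ be the maps from a common resolution. Then $\sigma_E(Q/Z)=\operatorname{ord}_E(p^*Q-q^*Q')$. This is positive if the MMP is not an isomorphism at the generic point of the centre of $E$.

**(F2)** If $(Y,B)$ is $\mathbb Q$-factorial dlt and $N(K_Y+B)\sim0$, then $Y$ is $\frac1N$-lc. Indeed, lc places are centred at smooth points, and all other divisors have $a(E,Y,B)\ge\frac1N$.

We also need the following theorems. In (B1)–(B4), the constants depend only on the dimension, on $\epsilon$ and $\delta$, and on a finite set of rational numbers containing the coefficients of $\Delta$.

**(B1)** A Fano type pair has a complement $B$ with $N(K_X+B)\sim0$ for a uniform $N$. This is [Bir19, Theorem 1.7], applied to an $L$-minimal model.

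**(B2)** If $(X,\Delta)$ is projective, $\mathbb Q$-factorial and $\epsilon$-lc with $L$ nef and big, then $mL$ is Cartier and base point free for a uniform $m$. This combines [Bir21, Theorem 1.1], [Bir19, Lemma 2.24] and [Kol].

**(B3)** Let $Y$ be projective and $\epsilon$-lc. Let $\Lambda\ge0$ be a nef and big $\mathbb R$-divisor with nonzero coefficients at least $\delta$, such that $\Lambda-K_Y$ is pseudo-effective. Then $|\lfloor m\Lambda\rfloor|$ and $|K_Y+\lfloor m\Lambda\rfloor|$ are birational for a uniform $m$ ([Bir23a], Theorem 1.1 in the general form proved in §4).

**(B4)** If $Y\to Y_1$ is a $\mathbb Q$-factorial $\epsilon$-lc Mori fibre space, then $Y_1$ is $\epsilon_1$-lc for a uniform $\epsilon_1>0$. The multiplicities of the fibres over codimension one points are uniformly bounded [Bir23b, Theorem 1.1, Corollaries 1.2 and 1.3].

**(H)** In a projective log smooth family with rational boundary, if one closed fibre has a good minimal model, then so does the family over its base [HMX, Theorem 1.2].

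**Lemma 2.1.** *Let $B$ be a complement of $(Y,\Delta)$. Put $\Gamma=B-\Delta$ and $\mathcal A=\mathcal O(Y\setminus\operatorname{Supp}\Gamma)$. Then $(Y,\Delta)$ is of Fano type if and only if $\Gamma$ is big and some nonzero $h\in\mathcal A$ has $\operatorname{ord}_Eh<0$ for every lc place $E$ of $(Y,B)$.*

*Consequently, both the Fano type property and $\kappa(\Gamma)$ are unchanged by a birational contraction that contracts only components of $\Gamma$.*

*Proof.* The pair is of Fano type exactly when $\Gamma$ is big and a klt complement exists. A klt complement has the form $B+\frac1m\operatorname{div}h$, and then $h$ is as stated. Conversely, given $h$, a log resolution shows that $B+\epsilon\operatorname{div}h$ is a klt complement for small rational $\epsilon>0$.

A contraction as in the statement is crepant and does not change $\mathcal A$. Finally, $\kappa(\Gamma)=\operatorname{trdeg}\mathcal A$. ∎

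**Lemma 2.2.** *Fix $N$ and $r\ge-1$. Suppose that for a dense set of $s$, the pair $(X_s,\Delta_s)$ has a complement $B^s$ of regularity at most $r$ with $N(K_{X_s}+B^s)\sim0$. Then $(X_{\bar\eta},\Delta_{\bar\eta})$ has a complement of regularity at most $r$.*

*Proof.* We may assume that $N\Delta$ is integral. After shrinking, the systems $|NL_s|$ form a projective bundle over $S$. Take a component $S_1$, dominating $S$, of the closure of the set of points $N(B^s-\Delta_s)$. A log resolution over the generic point of $S_1$ spreads out. Hence all points of a dense open subset of $S_1$ define complements of regularity at most $r$. This open set has a point over $\bar\eta$. ∎

By (B1) and Lemma 2.2, hypothesis $(*)$ always gives a complement on the generic fibre. They also show that the first hypothesis of Theorem A implies the second.

## 3. Two lemmas on contractions

**Lemma 3.1.** *Let $(Y,B)$ be $\mathbb Q$-factorial dlt. Let $f:Y\to Y_1$ be a projective birational morphism to a normal variety, with $\rho(Y/Y_1)=1$ and $K_Y+B\equiv_f0$. Let $V$ be maximal among the lc centres contained in $\operatorname{Exc}f$.*

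*Then $-D$ is $f$-nef for every component $D\supset V$ of $\lfloor B\rfloor$. Moreover, $V$ is a union of positive-dimensional fibres of $f$.*

*Proof.* Suppose that some such $D$ is $f$-ample. Let $V'$ be the stratum of $(Y,\lfloor B\rfloor)$, possibly $Y$ itself, in which $D$ cuts out $V$ as a divisor. Then $V'$ is normal and $V$ is a connected component of $D\cap V'$. By maximality, $V'\not\subset\operatorname{Exc}f$.

If $V$ were exceptional for the birational morphism $V'\to f(V')$, the negativity lemma would give a contracted curve $C\subset V$ with $D\cdot C<0$. So $V$ appears as a divisor on the normalization of $f(V')$.

Put $\Theta=B-D$. The contraction $f$ is $(K_Y+\Theta)$-negative. Let $(Y^+,\Theta^+)$ be the result of this MMP step, and let $V^+$ be the normalization of the strict transform of $V'$. Since $V^+$ is proper and birational over $f(V')$, the divisor $V$ appears on $V^+$.

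Choose a common resolution, with maps $p$ to $Y$ and $q$ to $Y^+$, that is an isomorphism over the generic point of $V'$. The divisor
$$p^*(K_Y+\Theta)-q^*(K_{Y^+}+\Theta^+)$$
is effective, and its support contains $p^{-1}(\operatorname{Exc}f)$ [KM, Lemmas 3.38 and 3.39]. Its support does not contain the strict transform of $V'$. Restricting to that strict transform gives
$$a(V,V^+,\operatorname{Diff}\Theta^+)>a(V,V',\operatorname{Diff}\Theta)=1.$$
The equality holds because $(Y,B)$ is snc at the generic point of $V$. This contradicts the effectivity of the different on $V^+$, and proves the first assertion.

The fibres of $f$ are connected. So a fibre meeting $V$ lies in every such $D$. It therefore lies in $V$, which is a connected component of their intersection. ∎

**Lemma 3.2.** *Let $(Y,\Delta)$ be $\mathbb Q$-factorial and of Fano type, with a dlt complement $B$ of regularity at most one. Let $f:Y\to Y_1$ be a small extremal contraction. Suppose that the part $M$ of $B-\Delta$ supported outside $\lfloor B\rfloor$ is pulled back from $Y_1$. Then $\operatorname{Exc}f$ contains no lc centre of $(Y,B)$.*

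*Proof.* Such a centre $V$ would be a component of $D_1\cap D_2$, for two components $D_1,D_2$ of $\lfloor B\rfloor$. It would meet no other component. By Lemma 3.1, both $-D_i$ are $f$-nef, $V=f^{-1}(f(V))$, and $\dim f(V)\le\dim Y-3$.

Let $Y^+\to Y_1$ be the other small $\mathbb Q$-factorial modification. Both $D_i^+$ are nef over $Y_1$. The pair $(Y^+,\Delta^+)$ is of Fano type, hence klt.

Shrink $Y_1$ around the generic point of $f(V)$, so that $M=0$, $\lfloor B\rfloor=D_1+D_2$ and $D_1\cap D_2=V$. Each $D_i$ is a union of fibres, so $f(D_1)\cap f(D_2)=f(V)$. The pullback of $D_2^+$ to the normalization of $D_1^+$ is therefore effective, exceptional and nef over $f(D_1)$. It vanishes by the negativity lemma. Thus $D_1^+\cap D_2^+=\emptyset$.

Since $(Y^+,\Delta^+)$ is klt, the non-klt locus of $(Y^+,B^+)$ is $D_1^+\sqcup D_2^+$. Both parts meet every fibre over $f(V)$. This contradicts the Kollár–Shokurov connectedness theorem. ∎

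## 4. Semicontinuity along lc places

Let $X\to S$ be flat and projective, with normal connected fibres and smooth affine base. Let $(X,B)$ be lc with $K_X+B\sim_{\mathbb Q}0$. We call this family *equisingular* if it has a log resolution $\pi:W\to X$ such that:

- $W$ and all strata of $\operatorname{Exc}\pi\cup\pi_*^{-1}B$ are smooth over $S$, with irreducible fibres;
- each $\pi_s$ is birational, and exceptional divisors restrict to exceptional divisors.

This can always be arranged by shrinking. Write $K_W+B_W=\pi^*(K_X+B)$. Blowing up a stratum of $B_W^{=1}$ preserves these properties, and every lc place of any fibre appears after finitely many such blow-ups. We obtain a bijection $E\mapsto E_s$ between the lc places of the generic fibre and those of $(X_s,B_s)$.

**Theorem 4.1.** *Let $(X,B)\to S$ be equisingular, and let $Q$ be an $\mathbb R$-Cartier divisor with $Q_{\bar\eta}$ pseudo-effective. For every closed point $s\in S$ and every lc place $E$,*
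$$\sigma_{E_s}(Q_s)\le\sigma_E(Q_{\bar\eta}).$$

The base is not shrunk in terms of $E$ or $Q$. The applications depend on this uniformity.

*Proof.* After adding small ample divisors, it suffices to prove
$$\sigma_{E_s}(Q_s)\le\operatorname{ord}_EG$$
when $Q$ is $\mathbb Q$-Cartier and $0\le G\sim_{\mathbb Q}Q$ on $X$.

Base change to a general smooth curve through $s$, and replace $G$ by the closure of its restriction to the generic fibre. We may then assume that $S$ is a curve, that $X_s$ is principal, and that $G$ is horizontal.

*Step 1: a dlt model adapted to $G$.* Consider the complex of monomial valuations of $(W,B_W^{=1})$. On each cone, $v\mapsto v(G)$ is a minimum of finitely many rational linear forms, given by a Newton polyhedron. A sequence of smooth star subdivisions makes this function linear on every cone [DP].

So, after blowing up strata, we may assume that $E$ lies on $W$ and that
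$$\pi^*G=F+G'.$$
Here $F\ge0$ is supported on $B_W^{=1}$, and $G'\ge0$ contains no stratum of $B_W^{=1}$.

Obtain a boundary $\Theta$ from $B_W$ by raising every exceptional coefficient smaller than $1$ to $1-c$, where $0<c\ll1$. Then $K_W+\Theta\sim_{\mathbb Q}\Theta-B_W$, which is effective and exceptional. A $(K_W+\Theta)$-MMP over $X$ contracts this divisor [Bir12, §3] and is an isomorphism outside its support. That support contains no stratum of $B_W^{=1}+W_s$.

We obtain a $\mathbb Q$-factorial crepant model $\mu:(Y,B_Y)\to(X,B)$ such that $(Y,B_Y+Y_s)$ is dlt. The lc centres of this last pair are $Y_s$, the horizontal lc centres, and their irreducible fibres over $s$. We keep the names $E,F,G'$ on $Y$.

*Step 2: an MMP that avoids all lc centres.* Let $A$ be ample on $X$. Write $\mu^*A\sim_{\mathbb Q}H+H'$, where $H$ is a general effective ample $\mathbb Q$-divisor and $H'\ge0$ does not contain $Y_s$. Fix a rational $t>0$ and put $\Lambda=G'+tH$.

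For small $\epsilon>0$, the pair $(Y,B_Y+\epsilon\Lambda)$ is dlt and its boundary contains an ample divisor. By [BCHM], a $\Lambda$-MMP with scaling over $S$ ends with a semiample divisor.

We claim that every step is an isomorphism at the generic points of all lc centres of $(Y,B_Y+Y_s)$. Assume this up to a model $Y^i$. The steps are crepant for this pair, so its transform on $Y^i$ is dlt, with the same description of its lc centres.

Let $f$ be the next contraction. Its exceptional locus lies in the transform of $\Lambda$, so it contains no horizontal lc centre. Suppose that it contains a vertical one. By Lemma 3.1, some vertical centre $V_s$ satisfies $\dim f(V_s)<\dim V_s$. Here $V$ is a horizontal lc centre or $Y^i$ itself.

But $f|_V$ is birational, and $f(V_s)$ is the whole fibre of $f(V)$ over $s$. Since $S$ is a curve, this fibre has dimension $\dim V-1=\dim V_s$. This contradiction proves the claim.

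*Step 3: restriction to the fibre.* Pull back a general member of a base point free multiple on the final model. We obtain $0\le G''\sim_{\mathbb Q}\Lambda$ containing neither $Y_s$ nor $E\cap Y_s$. The effective divisor
$$F+G''+tH'\sim_{\mathbb Q}\mu^*(Q+tA)$$
therefore induces a member of $|Q_s+tA_s|_{\mathbb Q}$. Its order along $E_s$ is
$$\operatorname{ord}_EG+t\operatorname{ord}_{E_s}(H'|_{Y_s}).$$
Let $t\to0$. ∎

## 5. Proof of Theorem B

Choose a complement $B$ on the generic fibre. Shrink $S$ so that $(X,B)\to S$ is equisingular and $N(K_X+B)\sim0$. By hypothesis, there is $\epsilon>0$ with
$$a(E,X_{\bar\eta},\Delta_{\bar\eta})-\sigma_E(L_{\bar\eta})\ge\epsilon$$
for all $E$.

For $s\in\Sigma$, let $(X',\Delta')$ be a $\mathbb Q$-factorial $L_s$-minimal model. By (F1), every divisor $F$ over $X_s$ satisfies
$$a(F,X',\Delta')=a(F,X_s,\Delta_s)-\sigma_F(L_s)\ge a(F,X_s,B_s).$$
If $F$ is not an lc place of $(X_s,B_s)$, the right side is at least $1/N$. Otherwise $F=E_s$ for some lc place $E$, and $a(E_s,X_s,\Delta_s)=a(E,X_{\bar\eta},\Delta_{\bar\eta})$. Theorem 4.1 then gives $a(F,X',\Delta')\ge\epsilon$.

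Thus $(X',\Delta')$ is $\min\{\epsilon,1/N\}$-lc for every $s\in\Sigma$. By (B2), there is $m\ge2$, independent of $s$, such that $|-m(K_{X'}+\Delta')|$ is base point free. Consequently $|mL_s|$ defines a generically finite map, and a general member $G$ gives a klt complement $\Delta_s+\frac1mG$.

Generic base change shows that $L_{\bar\eta}$ is big. Lemma 2.2 with $r=-1$ gives a klt complement on the generic fibre. Hence that fibre is of Fano type.

Finally, the generic fibre is klt because a dense set of fibres are. So it is potentially klt if $L_{\bar\eta}$ is nef, and the last assertion follows. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *Given $n,\epsilon,\delta$, there is $m$ with the following property. Let $Y$ be a $\mathbb Q$-factorial $\epsilon$-lc Fano type variety of dimension at most $n$. Let $P\ne0$ be an effective nef $\mathbb R$-divisor with nonzero coefficients at least $\delta$. Then $h^0(Y,\lfloor mP\rfloor)\ge2$.*

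*Proof.* If $P$ is big, apply (B3). Otherwise $P$ is pulled back from the base $Z$ of its semiample fibration. A $K_Y$-MMP over $Z$ ends with an $\epsilon$-lc Mori fibre space $Y'\to Y_1$.

The transform of $P$ is the pullback of an effective nef divisor $P_1\neq0$ on $Y_1$, and the multiples of $P$ and $P_1$ have the same sections. By (B4), the singularities of $Y_1$ and the nonzero coefficients of $P_1$ satisfy uniform bounds. Conclude by induction on dimension. ∎

We prove Theorem A by induction on $n$, the case $n\le1$ being clear. Put $\kappa=\kappa(L_{\bar\eta})\ge0$.

### Step 1. Preparing the family

Let $B$ be a complement of regularity at most one on the generic fibre. For sufficiently divisible $m$, a general $G\in|mL_{\bar\eta}|$ gives another complement $\Delta+\frac1mG$. Replace $B$ by the average of the two. Its lc places are among the old ones, so its regularity is still at most one.

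Construct a $\mathbb Q$-factorial dlt model from a log resolution that also resolves $|mL_{\bar\eta}|$. Denote it by $(Y,B)$, and write $\Delta$ for the strict transform. Put
$$D=\lfloor B\rfloor=\sum D_i,\qquad \Gamma=B-\Delta,$$
and let $M$ be the part of $\Gamma$ supported outside $D$. Then $\operatorname{Supp}\Gamma=D\cup\operatorname{Supp}M$. The support of $M$ contains the moving part of $G$, so $\kappa(M)=\kappa$. By Lemma 2.1, after shrinking we may replace the original family by $(Y,\Delta)\to S$.

The divisor $M$ contains no lc centre, so $(Y,B+\epsilon M)$ is dlt for small rational $\epsilon>0$. Its fibres over $\Sigma$ have good minimal models, since their underlying varieties are of Fano type. By (H), applied to a log resolution, so does its generic fibre. An $M$-MMP with scaling on the generic fibre therefore ends with $M$ semiample [Bir12, Theorem 4.1]. It contracts only components of $M$, so Lemma 2.1 lets us replace $Y$ by its output.

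After shrinking, we now have a contraction $g:Y\to Z$ over $S$ with
$$M=g^*A_Z,\qquad \dim Z_{\bar\eta}=\kappa,$$
where $A_Z\ge0$ is ample over $S$. We may assume that $(Y,B)\to S$ is equisingular with dlt fibres, and that $N(K_Y+B)\sim0$.

Suppose that $0<\kappa<n$. General fibres of $Y_s\to Z_s$, for $s\in\Sigma$, give a dense set of Fano type fibres of $(Y,\Delta)\to Z$. The generic fibre of $g$ has a complement of regularity at most one, namely the restriction of $B$. By induction, $\Gamma$ is big over $Z$. Since $\Gamma\ge g^*A_Z$, it is big over $S$, a contradiction.

Hence **either $\kappa=0$, $Z=S$ and $M=0$, or $g$ is birational.**

Put $Z^\circ=Z\setminus\operatorname{Supp}A_Z$ and $Y^\circ=g^{-1}(Z^\circ)$. The variety $Z^\circ$ is affine. For a fixed integral divisor $F$, apply generic freeness to the finite $\mathcal O(Z^\circ)$-modules $H^i(Y^\circ,F)$. This gives
$$H^0(Y^\circ,F)\longrightarrow H^0(Y_s^\circ,F_s)\quad\text{is surjective for general }s.\tag{1}$$
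The same holds on a resolution of $Y^\circ$.

When running an MMP on a closed fibre, we first pass to a small $\mathbb Q$-factorialization. This changes nothing at the generic points of lc centres.

### Step 2. A limit of positive parts

For $s\in\Sigma$, set
$$P^{(s)}=\sum_i\big(1-\sigma_{D_{i,s}}(D_s/Z_s)\big)D_i.$$
Its restriction to $Y_s$ is the largest divisor between $0$ and $D_s$ that is movable over $Z_s$. Its MMP over $Z_s$ therefore consists of flips. By Lemma 3.2, applied successively, each flip is an isomorphism at the generic points of all lc centres. So for $b\gg0$, depending on $s$, the stable base locus of $(P^{(s)}+bM)|_{Y_s}$ contains no lc centre.

By compactness, there is a divisor $P=\sum a_iD_i$, with $a_i\in[0,1]$, such that
$$\{s\in\Sigma:\|P^{(s)}-P\|<\epsilon\}\quad\text{is Zariski dense for every }\epsilon>0.\tag{2}$$
Otherwise finitely many non-dense sets would cover $\Sigma$.

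Take a resolution $\pi:W\to Y$ that is an isomorphism over the generic points of the lc centres, and shrink so that $W$ is smooth over $S$. Let $H$ be very ample on $W$. Choose $c$ so that $cH+\lfloor k\pi^*P\rfloor-k\pi^*P$ is ample for every $k\ge1$, and put
$$F_k=K_W+(n+1+c)H+\lfloor k\pi^*P\rfloor.$$

Fix $k$. By (2), we can choose a general $s\in\Sigma$ for which $cH+\lfloor k\pi^*P\rfloor-k\pi^*P^{(s)}$ is ample. For large divisible $b$, take
$$0\le G\sim_{\mathbb Q}k\pi^*(P^{(s)}+bM)|_{W_s}$$
containing no lc centre. By Nadel vanishing and Castelnuovo–Mumford regularity, $\mathcal O_{W_s}(F_k+kb\pi^*M)\otimes\mathcal J(G)$ is globally generated.

Restrict a general section to $\pi^{-1}(Y_s^\circ)$, lift it by (1), and push it forward. With the fixed divisor $C=\pi_*(K_W+(n+1+c)H)$, we obtain a rational function $h_k$ such that
$$\operatorname{div}h_k+C+\lfloor kP\rfloor\ \text{ is effective on $Y^\circ_{\bar\eta}$ and contains no lc centre.}\tag{3}$$

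Shrink once so that $C$ and the $D_i$ are $\mathbb Q$-Cartier. By (3), for some $b_k$ the divisor $C+\lfloor kP\rfloor+b_kM$ has $\sigma_E=0$ on the generic fibre, for every lc place $E$. Theorem 4.1 gives the same on every closed fibre. Dividing by $k$ and letting $k\to\infty$, we get
$$\sigma_{E_s}(P_s/Z_s)=0\quad\text{for all $s\in\Sigma$ and all lc places $E$.}$$

For $s\in\Sigma$, run a $P_s$-MMP over $Z_s$, say $Y_s\dashrightarrow Y'$, and use primes for transforms. By (F1), it is an isomorphism at the generic points of all lc centres. It can contract only components of $P_s$, which are lc centres, so it is small. Thus
$$(Y',B')\text{ is dlt},\qquad Y'\text{ is $\tfrac1N$-lc},\qquad P'\text{ is semiample over }Z_s.\tag{4}$$
The coefficients of $P'$ do not depend on $s$.

### Step 3. The case $\kappa=0$ does not occur

In this case $D_s$ is big, so $P^{(s)}\ne0$. Its largest coefficient is $1$, since otherwise rescaling would contradict its maximality. Hence $P\ne0$.

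By (4) and Lemma 6.1, $h^0(Y_s,\lfloor mP_s\rfloor)\ge2$ for a fixed $m$ and all $s\in\Sigma$. By (1), the same holds on the generic fibre. This contradicts $\kappa=0$.

So $g$ is birational and $\Gamma_{\bar\eta}$ is big.

### Step 4. All coefficients of $P$ are positive

Suppose that $J=\{j:a_j=0\}$ is nonempty. For $s\in\Sigma$, let $Y'\to Z'$ be the ample model of $P'$ over $Z_s$. It is birational.

*Some $D_j'$ with $j\in J$ is not contracted on $Z'$.* Suppose otherwise. The divisors $P'$ and $M'$ are pulled back from $Z'$. On the complement of their images, $B_{Z'}=\Delta_{Z'}$. Since $(Z',\Delta_{Z'})$ is of Fano type, $(Z',B_{Z'})$ is klt there. But the centre of each lc place $D_j'$, for $j\in J$, meets this open set. This is a contradiction.

So there is one $j\in J$ such that $T=D_j'$ is not contracted for a dense set of $s$.

*Functions with bounded poles on the special fibres.* Choose $b\gg0$, depending on $s$, so that $bM'$ is Cartier and $\Lambda=P'+bM'$ is the pullback of an ample divisor on $Z'$. Then $\Lambda_T=\Lambda|_T$ is effective, nef and big. Each $D_i'|_T$ with $i\ne j$ is reduced, so the nonzero coefficients of $\Lambda_T$ are bounded below independently of $s$.

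Adjunction gives a dlt pair $(T,B_T)$ with $N(K_T+B_T)\sim0$ and $\lfloor B_T\rfloor=(D'-T)|_T$. Apply (F2) and (B3) to a small $\mathbb Q$-factorialization of $T$. We find $m$, independent of $s$ and $b$, such that $|K_T+\lfloor m\Lambda_T\rfloor|$ is birational.

Put $F=\lceil Nm\Lambda\rceil-(D'-T)$. This divisor is Cartier at the codimension one points of $T$, and
$$F|_T=\lceil Nm\Lambda_T\rceil-\lfloor B_T\rfloor\ \ge\ N\lfloor m\Lambda_T\rfloor-NB_T\ \sim\ N(K_T+\lfloor m\Lambda_T\rfloor).$$
So the sections of $F|_T$ define a birational map.

The sheaves $\mathcal O(F)$ and $\mathcal O(F-T)$ are Cohen–Macaulay [KM, Corollary 5.25]. Their quotient is therefore $\mathcal O_T(F|_T)$. Moreover,
$$F-T\sim_{\mathbb R}K_{Y'}+\big(B'-D'+\lceil Nm\Lambda\rceil-Nm\Lambda\big)+Nm\Lambda.$$
The boundary in parentheses is at most $B'$ and has all coefficients less than $1$, so it is klt. Kawamata–Viehweg vanishing gives $H^1(Y',F-T)=0$. Thus all sections of $F|_T$ lift to $Y'$.

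It follows that the functions in $H^0(Y_s^\circ,\lceil NmP_s\rceil)$ define a birational map on $D_{j,s}$. The divisor $\lceil NmP\rceil$ is independent of $s$. By (1), finitely many regular functions on
$$U=Y^\circ_{\bar\eta}\setminus\operatorname{Supp}P$$
define a generically finite map on $D_j\cap U$.

*A function with a pole along $D_j$.* Adjoin these functions to $\mathcal O(Z^\circ_{\bar\eta})$ and normalize. We get a birational morphism from $U$ to a normal affine variety $U_1$, and it does not contract $D_j$.

Take a rational function with a pole along $D_j$. Multiply it by a high power of a regular function on $U_1$ that vanishes on the images of its other polar divisors in $U$, but not on the image of $D_j$. For some $k$, the result $h$ lies in $H^0(Y^\circ_{\bar\eta},kD)$, and $\operatorname{ord}_{D_j}h\le-1$.

Specializing $h$ shows that the coefficient of $D_j$ in $P^{(s)}$ is at least $1/k$ for all general $s\in\Sigma$. This contradicts (2), because $a_j=0$. Hence $J=\emptyset$.

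### Step 5. Conclusion

We work on the generic fibre. Since $g$ is birational and $Z^\circ$ is affine, there is a nonzero $u\in\mathcal O(Z^\circ)$ with $\operatorname{div}u\ge C$ on $Y^\circ$. By (3), $uh_k$ is regular outside $\operatorname{Supp}\Gamma$. Every lc place $E$ satisfies
$$\operatorname{ord}_E(uh_k)=\operatorname{ord}_E(\operatorname{div}u-C)-\operatorname{ord}_E\lfloor kP\rfloor.$$

The pair $(Y,B-D)$ is klt, and $a(E,Y,B-D)=\operatorname{ord}_ED>0$. So the first term on the right is at most $c_1\operatorname{ord}_ED$, with $c_1$ independent of $E$. All $a_i$ are positive, so $\lfloor kP\rfloor\ge(c_1+1)D$ for $k\gg0$. Then $uh_k$ has negative order at every lc place.

Since $\Gamma$ is big, Lemma 2.1 shows that the generic fibre is of Fano type. ∎

*Proof of the Corollary.* By Noetherian induction, it suffices to treat members parametrized by a dense subset of an irreducible base, and to show that the volume is constant on a dense open set. By Theorem A, the generic fibre is of Fano type. Its anticanonical minimal model spreads out after shrinking. The volume of each fibre is then the fibrewise top self-intersection number of one relatively semiample divisor, so it is constant. ∎

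## 7. Proof of Theorem C

All the data are defined over a countable field. Restrict to a smooth affine curve through $0$ and a very general point. The old and new geometric generic fibres are base extensions of the same pair over an algebraically closed field. So we may assume that $S$ is an affine curve.

For divisible $m$, let $V_m$ be the image of $H^0(X,mL)\to H^0(X_0,mL_0)$. Then $\dim V_m=h^0(X_{\bar\eta},mL_{\bar\eta})$. Regard $V_\bullet$ as a graded linear series of $L'=-(K_{X'}+\Delta')$, with base ideals $\mathfrak b_m$ on $X'$. By [Xu, Lemma 1.60],
$$\lambda:=\sup_m\, m\operatorname{lct}(X',\Delta';\mathfrak b_m)=\inf_E\frac{a(E,X',\Delta')}{\operatorname{ord}_E\mathfrak b_\bullet},$$
where $\operatorname{ord}_E\mathfrak b_\bullet=\inf_m\frac1m\operatorname{ord}_E\mathfrak b_m$.

Suppose that $\lambda\le1$, and fix $0<c<1$. There is a divisor $E$ with
$$\operatorname{ord}_E\mathfrak b_\bullet\ge c\,a(E,X',\Delta')\ge c\alpha\tau,$$
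where $\tau$ is the pseudo-effective threshold of $L'$ along $E$.

We use a standard convexity estimate, as in [BJ]. Take the Okounkov body [LM] of $L'$ for a flag starting with $E$. Since $L'$ is nef and big, its first coordinate has range $[0,\tau]$. A homothety of ratio $c\alpha$, centred at a point of the body with first coordinate zero, maps the body into its part with first coordinate at most $c\alpha\tau$. Hence
$$\operatorname{vol}(L_{\bar\eta})\le\operatorname{vol}(L'-c\alpha\tau E)\le\big(1-(c\alpha)^n\big)\operatorname{vol}(L_0).$$
Letting $c\to1$ contradicts the hypothesis.

So $\lambda>1$. For large divisible $m$, a general divisor $G_0$ of $V_m$ gives a klt complement on $X'$. The crepant pair $(X_0,\Delta_0+\frac1mG_0)$ is then klt as well. Lift $G_0$ to $G\in|mL|$. By inversion of adjunction [KM, Theorem 5.50], $(X,\Delta+\frac1mG)$ is klt near $X_0$, and hence on the generic fibre. Since $\operatorname{vol}(L_{\bar\eta})>0$, that fibre is of Fano type. ∎
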